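\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{Sullivan's Second Neighbourhood Conjecture Holds up to a Polylogarithmic Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $d^-(v)$ be the in-degree of a vertex $v$ of an oriented graph, and let $d^{++}(v)$ count the vertices at distance exactly two from $v$. Sullivan's conjecture of 2006 asserts that some vertex satisfies $d^{++}(v)\ge d^-(v)$. In contrast to Seymour's second neighbourhood conjecture, it is still open, and earlier results concern special classes of graphs. We prove it for all oriented graphs up to a polylogarithmic factor: if the maximum degree is $\Delta$ and the minimum in-degree is $\delta^-\ge1$, then some vertex satisfies $d^{++}(v)=\Omega\big(d^-(v)/\log^2(\Delta/\delta^-)\big)$. We also prove that the exact conjecture is equivalent to an apparently much stronger averaged inequality, which every tournament satisfies with equality.
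\end{abstract}

\section{Introduction}

An {\em oriented graph} is a finite nonempty digraph without loops, parallel arcs or cycles of length two. For a vertex $v$, we write $N^-(v)$ and $N^+(v)$ for its sets of in-neighbours and out-neighbours, and $N^{++}(v)$ for the set of vertices at distance exactly two from $v$. The sizes of these sets are $d^-(v)$, $d^+(v)$ and $d^{++}(v)$.

Caccetta and H\"aggkvist \cite{CH} conjectured that an oriented graph of order $n$ contains a directed triangle if all its out-degrees are at least $n/3$. Two statements about second neighbourhoods yield the triangle when the in-degrees are at least $n/3$ as well. The first was conjectured by Seymour and proved in 2026 by OpenAI \cite{OAI}. A shorter proof is due to Bourneuf, Charbit, Coulomb and Thomass\'e \cite{BCCT}.

\begin{thm}[\cite{OAI}]\label{thm:seymour}
In every oriented graph, some vertex $v$ satisfies $d^{++}(v)\ge d^+(v)$.
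\end{thm}

The second was proposed by Sullivan \cite{Sullivan}.

\begin{conjecture}\label{conj:sullivan}
In every oriented graph, some vertex $v$ (a {\em Sullivan vertex}) satisfies $d^{++}(v)\ge d^-(v)$.
\end{conjecture}

Conjecture \ref{conj:sullivan} is known for local tournaments \cite{LL}, quasi-transitive oriented graphs \cite{LS1} and bipartite tournaments \cite{LS2}. Ai, Gerke, Gutin, Wang, Yeo and Zhou \cite{AGG} proved it for oriented graphs with fewer transitive triangles than arcs, for planar oriented graphs, and for several families of oriented split graphs. Espuny D\'iaz, Gir\~ao, Granet and Kronenberg \cite{EGGK} showed that, for fixed $p<1/2$, it holds with high probability for all orientations of $G(n,p)$. By Theorem \ref{thm:seymour}, it also holds for Eulerian oriented graphs.

Seymour's conjecture was known up to a constant factor long before it was proved. A vertex of minimum out-degree satisfies $d^{++}(v)\ge d^+(v)/2$, and the constant was improved by Chen, Shen and Yuster \cite{CSY} and by Huang and Peng \cite{HP}. We know of no comparable result for Conjecture \ref{conj:sullivan}. A vertex of minimum in-degree is of no help, since it may be a sink. Theorem \ref{thm:seymour} guarantees only that $d^{++}(v)/d^-(v)$ is somewhere at least the minimum out-degree divided by the maximum in-degree. Both proofs of that theorem rest on an arc-deletion argument going back to Seacrest \cite{Seacrest}, which does not carry over, because deleting an arc lowers the in-degree of its head.

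Our main result applies to all oriented graphs. Here $\Delta$ is the maximum of $d^+(v)+d^-(v)$, $\delta^-$ is the minimum in-degree, and logarithms are to base 2. If $\delta^-=0$, then a source is a Sullivan vertex, so we exclude this case.

\begin{thm}\label{thm:main}
Every oriented graph with $\delta^-\ge1$ has a vertex $v$ such that
\[
d^{++}(v)\ \ge\ \frac{d^-(v)}{10^7\log^2(\Delta/\delta^-)} .
\]
\end{thm}

Thus Conjecture \ref{conj:sullivan} holds up to a factor $O(\log^2 n)$ in all oriented graphs of order $n$, and up to a constant factor when $\Delta=O(\delta^-)$. We do not settle the conjecture itself. Our second result shows what a full proof would have to establish. Write $N^-[u]=N^-(u)\cup\{u\}$.

\begin{thm}\label{thm:average}
Conjecture \ref{conj:sullivan} is true if and only if every oriented graph $D$ satisfies
\begin{equation}\label{eq:average}
\sum_{u\in V(D)}\ \max_{v\in N^-[u]}\big(d^{++}(v)-d^-(v)\big)\ \ge\ 0 .
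\end{equation}
\end{thm}

The proof of Theorem \ref{thm:main} has the same shape as (\ref{eq:average}): it picks a vertex of $N^-[u]$ for each $u$ and then sums over $u$. It is self-contained and does not use Theorem \ref{thm:seymour}. Two of its ingredients are adaptations of familiar ideas. We pass to a subgraph that is extremal for a slowly varying function, as Koml\'os and Szemer\'edi \cite{KS} did for expanders, and we use the geometric decay that underlies the analysis of greedy covering \cite{Lovasz}.

Section \ref{sec:notation} fixes notation. Section \ref{sec:reduction} reduces Theorem \ref{thm:main} to graphs with an expansion property, and Section \ref{sec:main} completes its proof. Theorem \ref{thm:average} is proved in Section \ref{sec:average}, and Section \ref{sec:disc} lists what remains open.

\section{Additional Terminology and Notation}\label{sec:notation}

We write $x\to y$ if $xy$ is an arc. Let $N^+[v]=N^+(v)\cup\{v\}$. For a vertex set $X$, let $N^+[X]$ and $N^-[X]$ be the unions of the sets $N^+[v]$ and $N^-[v]$ over $v\in X$, and let $d^-_X(v)=|N^-(v)\cap X|$.

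A vertex $y$ {\em covers} $u$ if $u\in N^+[y]$, and it {\em reaches} $u$ if $u\in N^+[y]\cup N^{++}(y)$. We often use the fact that if $z\to y$, then $z$ reaches every vertex that $y$ covers.

An oriented graph of order $n$ has at least $n\delta^-$ arcs and at most $n\min\{n,\Delta\}/2$ arcs. In particular, $\Delta\ge2\delta^-$.

\section{Passing to an Expanding Subgraph}\label{sec:reduction}

Throughout this section and the next, $D$ is a supposed counterexample to Theorem \ref{thm:main}, with parameters $\Delta$ and $\delta^-$. Put
\[
L=\log(\Delta/\delta^-)\ge1,\qquad \eps=\frac{2\cdot10^{-7}}{L^2},\qquad \gamma=\frac1{40L}.
\]
Then every vertex of $D$ satisfies $d^{++}(v)<\frac{\eps}{2}d^-(v)$.

\begin{lemma}\label{lem:reduction}
There is an induced subgraph $G$ of $D$ with the following properties. Here degrees are taken in $G$, $n$ is the order of $G$, $\delta$ is its minimum in-degree, and $s=\min\{n,\Delta\}$.
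\begin{description}
\item[(A)] $d^{++}(v)<\eps d^-(v)$ for every $v\in V(G)$.
\item[(B)] $s\ge\delta>1/\eps$ and $\Delta/\delta\le2^{L+1}$.
\item[(C)] Let $\eta>0$, and let $B\subseteq V(G)$ consist of fewer than $0.95\,\eta s/\delta$ vertices, each of in-degree at least $\eta$. Then $V(G)$ has a linear order in which the vertices outside $B$ come first and each $v\in B$ is preceded by more than $\gamma d^-(v)$ of its in-neighbours.
\end{description}
\end{lemma}

\begin{proof}
For a nonempty set $C\subseteq V(D)$, let
\[
\rho(C)=\min_{v\in C}\frac{d^-_C(v)}{d^-_{V(D)}(v)},\qquad
F(C)=\rho(C)^L\cdot\frac{\min_{v\in C}d^-_C(v)}{\min\{|C|,\Delta\}} .
\]
Choose an inclusion-minimal $C$ among the sets that maximise $F$, and let $G$ be the subgraph induced by $C$. We have $\delta\le s$, so
\[
\rho(C)^L\ge F(C)\ge F(V(D))\ge\delta^-/\Delta=2^{-L}.
\]
Hence $\rho(C)\ge1/2$, that is, every vertex of $G$ keeps at least half of its in-neighbours. Second out-neighbourhoods can only shrink in an induced subgraph. This gives (A), as well as $\delta\ge\delta^-/2$ and so $\Delta/\delta\le2^{L+1}$.

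Restricting $G$ to a strong component that no arc enters does not decrease $F$. So $G$ is strongly connected, by the minimality of $C$. If $d^{++}(v)=0$, then no arc of $G$ leaves $N^+[v]$, so $N^+[v]=C$. This is impossible, as $v$ has an in-neighbour and $G$ is oriented. Thus $d^{++}(v)\ge1$ for all $v$, and (A) gives $\delta>1/\eps$. This proves (B).

For (C), we claim that every nonempty $W\subseteq B$ contains a vertex $v$ with more than $\gamma d^-(v)$ in-neighbours outside $W$. Otherwise $d^-_W(v)\ge(1-\gamma)d^-(v)\ge(1-\gamma)\eta$ for all $v\in W$. Since $(1-\gamma)^{L+1}\ge1-\gamma(L+1)\ge0.95$, we would get
\[
F(W)\ge\rho(C)^L(1-\gamma)^{L+1}\frac{\eta}{|W|}>\rho(C)^L\,\frac{\delta}{s}=F(C),
\]
a contradiction. Now list the vertices outside $B$, and then repeatedly append a vertex given by the claim for the set $W$ of unlisted vertices.
\end{proof}

\section{The Discharging Argument}\label{sec:main}

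From now on we work in $G$. Each vertex $x$ will get a random {\em guard} $z\in N^-[x]$ of small in-degree, and a value $f(x)$ close to $d^-(z)$. We group vertices into clusters, each covered by a single vertex, and follow many disjoint paths backwards from that vertex. When a path arrives at a vertex $v$ that no longer covers some members of the cluster, those members lie in $N^{++}(v)$. They pass charge to the in-neighbours of $v$, which are far more numerous. In expectation, the total charge sent is $\Omega(\gamma)\sum_xf(x)$, whereas each vertex $x$ receives only $O(\eps L)f(x)$. This will be the contradiction.

\subsection{Guards}

A {\em level} is a number $2^k\delta\le\Delta$ with $k\ge0$ an integer. By (B), there are at most $L+2$ levels. For a level $\eta$, a vertex is {\em $\eta$-high} if its in-degree is at least $\eta$, and {\em $\eta$-low} otherwise. We drop $\eta$ from these terms when the level is clear.

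Let $K=1000/\gamma$, and note that $K<\delta$ by (B). We make the following random choices, all independently. Each vertex $y$ is {\em marked} with probability $K/d^-(y)$. For each vertex $y$ and each level $\eta$, we toss the {\em $\eta$-coin} of $y$, which succeeds with probability $K/\eta$.

Fix a list of $V(G)$ in non-decreasing order of in-degree. The {\em guard} $\pi(u)$ of $u$ is the first vertex on this list among $u$ and the marked in-neighbours of $u$. Let $f(u)$ be the largest level not exceeding $d^-(\pi(u))$, and let $\Phi=\sum_uf(u)$. The definitions and (A) give
\begin{equation}\label{eq:guard}
d^-(\pi(u))<2f(u),\qquad d^{++}(\pi(u))<2\eps f(u),
\end{equation}
and
\begin{equation}\label{eq:marked}
d^-(y)\ge f(u)\quad\mbox{if $y=u$ or $y$ is a marked in-neighbour of $u$.}
\end{equation}
Let
\[
U=\{u\in V(G):\ d^-(u)+1\le0.7f(u)s/\delta\},
\]
and let $\lambda(u)$ be the number of $f(u)$-low in-neighbours of $u$.

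\begin{lemma}\label{lem:guards}
We always have $\sum_{u\in U}f(u)\ge\Phi/4$. Moreover, $\E\lambda(u)\le2\,\E f(u)/K$ for every vertex $u$.
\end{lemma}

\begin{proof}
The graph $G$ has at most $ns/2$ arcs, and $s>1/\eps$. Since $f(u)\ge\delta$ for all $u$,
\[
\sum_{u\notin U}f(u)\le\frac{\delta}{0.7s}\sum_u(d^-(u)+1)\le\frac{0.5+\eps}{0.7}\,\delta n\le\frac34\Phi .
\]

For $y\in N^-(u)$, let $E_y$ be the event that neither $u$ nor any marked in-neighbour of $u$ comes before $y$ on the list. If $d^-(y)<f(u)$, then $E_y$ occurs. The event $E_y$ does not depend on the mark of $y$, and $\pi(u)=y$ exactly when $E_y$ occurs and $y$ is marked. Therefore
\[
\E\lambda(u)\le\sum_{y\in N^-(u)}\Prob(E_y)=\sum_{y\in N^-(u)}\Prob(\pi(u)=y)\,\frac{d^-(y)}{K}\le\frac{\E\, d^-(\pi(u))}{K},
\]
and (\ref{eq:guard}) completes the proof.
\end{proof}

\subsection{Clusters}

For each level $\eta$ we run the following procedure on the set $U_\eta=\{u\in U:f(u)=\eta\}$, whose vertices are initially unclustered. While there is an unexamined $\eta$-high vertex, examine one, say $c$, that covers the largest number of unclustered vertices of $U_\eta$. Ties are broken by the fixed list.
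\begin{itemize}
\item If $c$ is marked or its $\eta$-coin succeeds, then $c$ is {\em accepted}. The unclustered vertices of $U_\eta$ covered by $c$, if there are any, form a {\em cluster} with {\em level} $\eta$ and {\em centre} $c$.
\item Otherwise $c$ is {\em rejected}.
\end{itemize}
The clusters, taken over all levels, are pairwise disjoint.

Put $m(\eta)=\lfloor\gamma\eta/8\rfloor$. By (B) we have $\gamma\eta>72$, so $m(\eta)\ge\gamma\eta/9$. For a cluster $T$ of level $\eta$, let $Z(T)$ be the set of vertices that cover at least $|T|/4$ vertices of $T$ and are either $\eta$-low or were rejected, in the procedure for $\eta$, before $T$ was formed. Call $T$ {\em usable} if $|Z(T)|\le m(\eta)$. Let $S$ be the sum of $m(\eta)|T|/4$ over all usable clusters $T$, where $\eta$ is the level of $T$.

\begin{lemma}\label{lem:usable}
$\E S\ge\gamma\,\E\Phi/300$.
\end{lemma}

\begin{proof}
For $u\in U_\eta$, let $J(u)$ be the set of vertices that cover $u$ and were rejected, in the procedure for $\eta$, while $u$ was unclustered. Condition on the marks. Each examined vertex is accepted with probability at least $K/\eta$, whatever happened earlier, and $u$ is clustered as soon as a vertex covering it is accepted. So the conditional expectation of $|J(u)|$ is at most $\eta/K$. Let $Z(u)$ consist of $J(u)$ and the $\eta$-low in-neighbours of $u$. By Lemma \ref{lem:guards},
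\[
\E\sum_{u\in U}|Z(u)|\le3\,\E\Phi/K .
\]

Let $T$ be a cluster of level $\eta$. Its vertices are $\eta$-high by (\ref{eq:marked}). So a vertex of $Z(T)$ belongs to $Z(u)$ for each $u\in T$ that it covers. If $T$ is not usable, it follows that
\[
m(\eta)|T|/4\le|Z(T)||T|/4\le\sum_{u\in T}|Z(u)|.
\]
If $u\in U_\eta$ is never clustered, then $N^-(u)\subseteq Z(u)$, so $m(\eta)/4\le\eta\le|Z(u)|$. Using Lemma \ref{lem:guards} again, we obtain
\[
S\ge\sum_{u\in U}\Big(\frac{m(f(u))}{4}-|Z(u)|\Big)\ge\frac{\gamma\Phi}{144}-\sum_{u\in U}|Z(u)|.
\]
The lemma follows, since $\frac1{144}-\frac3{1000}>\frac1{300}$.
\end{proof}

\subsection{Sending the charge}

Fix a usable cluster $T$ with level $\eta$ and centre $c$, and write $m=m(\eta)$. Let $B$ be the set of high vertices that cover at least $3|T|/4$ vertices of $T$. Note that $c\in B$. A vertex $a\in B$ is {\em terminal} if it has at least $\gamma d^-(a)/2$ low in-neighbours.

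\begin{lemma}\label{lem:paths}
There are $m$ paths ending at $c$, possibly of length zero, such that each vertex other than $c$ lies on at most one of them. Each of these paths $v_k\to\dots\to v_1\to v_0=c$ has the following properties.
\begin{description}
\item[(P1)] The vertices $v_0,\dots,v_{k-1}$ lie in $B$. The vertex $v_k$ is high, and it is either outside $B$ or terminal.
\item[(P2)] There are pairwise disjoint sets $X_i\subseteq N^-(v_i)$, for $0\le i<k$, with $|X_i|\ge\gamma d^-(v_i)/2-m$.
\end{description}
\end{lemma}

\begin{proof}
Count the pairs $(y,u)\in B\times T$ such that $y$ covers $u$. As $T\subseteq U_\eta$, we get $\frac34|B||T|\le0.7|T|\eta s/\delta$, so $|B|<0.95\,\eta s/\delta$. Order $V(G)$ as in (C). Then every non-terminal $a\in B$ is preceded by more than $\gamma d^-(a)/2$ of its high in-neighbours.

Place $m$ pebbles on $c$. While some pebble is on a non-terminal vertex of $B$, let $a$ be the latest such vertex in the order. Let $X$ be the set of high in-neighbours of $a$ that precede $a$ and have not yet been visited by any pebble. Move one pebble from $a$ to the earliest vertex of $X$.

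The vertices from which moves are made form a non-increasing sequence in the order. So at the time of a move from $a$, every visited vertex that precedes $a$ is still occupied, and there are fewer than $m$ such vertices. Hence $|X|\ge\gamma d^-(a)/2-m>0$, and the move is possible. The process stops because pebbles always move to earlier vertices.

The routes of the pebbles, read backwards, give $m$ paths that share only $c$ and satisfy (P1). For a given path, let $X_i$ be the set $X$ used when its pebble left $v_i$. Every vertex of $X_i$ precedes $v_i$, and none precedes $v_{i+1}$. So these sets are pairwise disjoint, which proves (P2).
\end{proof}

Each of the $m$ paths of $T$ now sends charge. To {\em spread} $t$ units at $v$ over a set $X\subseteq N^-(v)$ means to divide them equally among the vertices of $X\setminus Z(T)$.

\begin{description}
\item[First kind: $v_k\notin B$.] For $1\le i\le k$, let $T_i$ be the set of vertices of $T$ that are covered by each of $v_0,\dots,v_{i-1}$ but not by $v_i$. The path spreads $|T_i|$ units at $v_i$ over $X_i$, where we put $X_k=N^-(v_k)$.
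\item[Second kind: $v_k$ is terminal.] The path spreads $|T|$ units at $v_k$ over the set of low in-neighbours of $v_k$.
\end{description}

For a path of the first kind, the sets $T_i$ are pairwise disjoint and $T_i\subseteq N^{++}(v_i)$. Their union contains every vertex of $T$ that $v_k$ does not cover, so it has more than $|T|/4$ elements. Thus every path sends at least $|T|/4$ units. Summing over all usable clusters, we see that
\begin{equation}\label{eq:sent}
\mbox{the total charge sent is at least $S$.}
\end{equation}

Since $|Z(T)|\le m\le\gamma\eta/8$ and all vertices on the paths are high, charge spread at $v$ is divided among at least $\gamma d^-(v)/2-2m\ge\gamma d^-(v)/4$ vertices. Hence
\begin{equation}\label{eq:share}
\mbox{if $t$ units are spread at $v$, each recipient gets at most }\frac{4t}{\gamma d^-(v)} .
\end{equation}
So one path gives any vertex at most $4|T|/(\gamma\eta)$. A path of the first kind also gives any vertex at most $8\eps/\gamma$, because $|T_i|<\eps d^-(v_i)$ by (A) and each vertex lies in at most two of the sets $X_1,\dots,X_k$. An $\eta$-high vertex receives nothing from paths of the second kind. Multiplying by $m\le\gamma\eta/8$, we obtain:
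\begin{equation}\label{eq:cluster}
\begin{array}{l}
\mbox{a vertex receives at most $|T|/2$ from the paths of $T$,}\\
\mbox{and at most $\eps\eta$ if it is $\eta$-high.}
\end{array}
\end{equation}

\subsection{Receiving the charge}

For a vertex $b$, let $\mu(b)$ be the least positive integer such that no usable cluster has more than $\mu(b)$ paths containing $b$.

\begin{lemma}\label{lem:received}
A vertex $x$ with guard $z$ receives at most
\[
2d^{++}(z)+\frac{28\eps}{\gamma}\sum_{b\in N^{++}(z)}\mu(b)+150L\eps f(x).
\]
\end{lemma}

\begin{proof}
Suppose that $x$ receives charge that is spread at $v$ by a path of a cluster $T$ of level $\eta$. Then $x\to v$ and $x\notin Z(T)$. Since $z\in N^-[x]$ and $G$ is oriented, either $v\in N^{++}(z)$ or $z\to v$. So at least one of the four cases below applies. We bound the total charge that $x$ receives in each case.

\medskip
{\bf Case 1: $v\in N^{++}(z)$.} Fix $v$. A path of the first kind spreads charge at $v$ only if $v$ is not the centre of its cluster, and then no other path of that cluster contains $v$. So the sets $T_i$ whose charge is spread at $v$, taken over all clusters, are pairwise disjoint subsets of $N^{++}(v)$. By (\ref{eq:share}) and (A), they give $x$ at most $4\eps/\gamma$ in total.

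Now consider paths of the second kind. Here $x$ is $\eta$-low, so $d^-(x)<d^-(v)$. As $x\notin Z(T)$, the vertex $x$ covers fewer than $|T|/4$ vertices of $T$, while its out-neighbour $v$ covers at least $3|T|/4$. Hence $|T|\le2|T\cap N^{++}(x)|$. The sizes of the clusters concerned therefore sum to at most $2d^{++}(x)<2\eps d^-(v)$. By (\ref{eq:share}), these paths give $x$ at most $8\eps\mu(v)/\gamma$.

The total in Case 1 is thus at most $(12\eps/\gamma)\sum_{b\in N^{++}(z)}\mu(b)$.

\medskip
{\bf Case 2: at least $|T|/4$ vertices of $T$ lie in $N^{++}(z)$.} By (\ref{eq:cluster}), $x$ receives at most $2|T\cap N^{++}(z)|$ from $T$. The clusters are disjoint, so the total in Case 2 is at most $2d^{++}(z)$.

\medskip
{\bf Case 3: $z$ covers at least $|T|/4$ vertices of $T$.} We first show that $z$ is $\eta$-high and was not rejected before $T$ was formed. If $z=x$, this holds because $x\notin Z(T)$. If $z\ne x$, then $z$ is marked, so it is never rejected, and it is $\eta$-high by (\ref{eq:marked}). Nor was $z$ accepted before the centre of $T$, as it covers vertices of $T$. So $z$ was still unexamined when the centre of $T$ was selected. Since $z$ is $\eta$-high, so is $x$, and $\eta\le f(x)$.

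Fix $\eta$, and let $T^1,T^2,\dots$ be the clusters of level $\eta$ that give charge to $x$ in this case, in the order of their formation. Let $a_j$ be the number of unclustered vertices of $U_\eta$ covered by $z$ just before $T^j$ was formed. Then $a_1\le|N^+[z]|\le\Delta$ and $|T^j|\le4a_j$. The choice of the centre gives $|T^j|\ge a_j$, so $a_{j+1}\le a_j-|T^j|/4\le3a_j/4$. By (\ref{eq:cluster}), $x$ receives from $T^j$ at most
\[
\min\{\eps\eta,\ 2(3/4)^{j-1}\Delta\}.
\]
Let $j_0=\lceil66L\rceil\le67L$. By (B),
\[
\frac{\Delta}{\eps\eta}\le2^{L+1}\cdot5\cdot10^6L^2\le2^{3L+24}\le2^{27L}\le(4/3)^{j_0}.
\]
So the clusters with $j\le j_0$ give at most $j_0\eps\eta$, and the others give at most $8(3/4)^{j_0}\Delta\le8\eps\eta$. Together this is at most $75L\eps\eta$. The levels $\eta\le f(x)$ sum to less than $2f(x)$, so the total in Case 3 is at most $150L\eps f(x)$.

\medskip
{\bf Case 4: $z\to v$ and $z$ reaches fewer than $|T|/2$ vertices of $T$.} Then $v$ covers fewer than $|T|/2$ vertices of $T$. So $v$ is the vertex $v_k$ of a path of the first kind, and $k\ge1$. Let $a=v_{k-1}$. This vertex covers at least $3|T|/4$ vertices of $T$, so $z$ does not cover $a$. Hence $a\in N^{++}(z)$.

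Fix $a$, and let $Y$ be the set of vertices that $a$ covers and $z$ does not reach. Every cluster $T$ that occurs with this $a$ satisfies $|T|\le4|T\cap Y|$, so the sizes of these clusters sum to at most $4|Y|$. Among all vertices $v$ that occur with this $a$, let $v^*$ have the least in-degree. Since $v^*\to a$, the vertex $v^*$ reaches all of $Y$. Since $z\to v^*$, it covers no vertex of $Y$. Thus $Y\subseteq N^{++}(v^*)$ and $|Y|<\eps d^-(v^*)$. By (\ref{eq:share}), the charge associated with $a$ is at most
\[
\mu(a)\cdot\frac{4\cdot4|Y|}{\gamma d^-(v^*)}\le\frac{16\eps}{\gamma}\,\mu(a).
\]
The total in Case 4 is thus at most $(16\eps/\gamma)\sum_{b\in N^{++}(z)}\mu(b)$.

\medskip
Adding the four bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A vertex $b$ lies on more than one path of a cluster only if it is the centre. If the cluster has level $\eta$, then $\eta\le d^-(b)$, and $b$ is marked or its $\eta$-coin succeeded. Therefore
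\[
\mu(b)\le1+\frac{\gamma d^-(b)}{8}\,{\bf 1}[b\mbox{ is marked}]+\sum_\eta\frac{\gamma\eta}{8}\,{\bf 1}[\mbox{the $\eta$-coin of $b$ succeeds}].
\]
Fix $x$ and a possible value $z$ of $\pi(x)$. The event $\pi(x)=z$ says that certain vertices are unmarked and, if $z\ne x$, that $z$ is marked. Conditioning on it does not affect the coins, and does not increase the probability that a vertex $b\ne z$ is marked. So for $b\in N^{++}(z)$,
\[
\E\big(\mu(b)\mid\pi(x)=z\big)\le1+(L+3)\frac{\gamma K}{8}\le501L .
\]
We have $(28\eps/\gamma)\cdot501L<1/2$. By Lemma \ref{lem:received} and (\ref{eq:guard}), the expected charge received by $x$ is at most
\[
\tfrac52\,\E\, d^{++}(\pi(x))+150L\eps\,\E f(x)\le155L\eps\,\E f(x).
\]
Sum this over $x$ and compare with (\ref{eq:sent}) and Lemma \ref{lem:usable}. We get
\[
\frac{\E\Phi}{12000L}=\frac{\gamma\,\E\Phi}{300}\le\E S\le155L\eps\,\E\Phi=\frac{3.1\cdot10^{-5}}{L}\,\E\Phi .
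\]
This is false, since $\E\Phi>0$. Hence the counterexample $D$ does not exist.
\end{proof}

\section{An Averaged Form of Sullivan's Conjecture}\label{sec:average}

We use the standard passage from weights to {\em blow-ups}. Suppose that the vertices of an oriented graph have positive integer weights $w$. Replace each vertex $v$ by an independent set of size $w(v)$, and each arc by all arcs from the set of its tail to the set of its head. A copy of $v$ then has $w(N^-(v))$ in-neighbours and $w(N^{++}(v))$ second out-neighbours. So, after scaling, positive rational weights with $w(N^-(v))>w(N^{++}(v))$ for all $v$ give a counterexample to Conjecture \ref{conj:sullivan}.

\begin{proof}[Proof of Theorem \ref{thm:average}]
If (\ref{eq:average}) holds, then one of its terms is non-negative, so $D$ has a Sullivan vertex.

Conversely, let $D$ be an oriented graph of order $n$ that violates (\ref{eq:average}). We construct an oriented graph with no Sullivan vertex. Put
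\[
e(v)=d^-(v)-d^{++}(v),\qquad\varphi(u)=\min_{v\in N^-[u]}e(v),
\]
so that $\sum_u\varphi(u)\ge1$. Blowing up each vertex into $n+1$ copies multiplies this sum by $(n+1)^2$ and the order by $n+1$. So we may assume that $\sum_u\varphi(u)>n$. For integers $i,j\ge1$, let
\[
A_i=\{v:e(v)\le1-i\},\qquad B_j=\{u:\varphi(u)\ge j+1\}.
\]
If $A_1$ is empty, then $D$ itself has no Sullivan vertex. Otherwise let $A_1,\dots,A_p$ and $B_1,\dots,B_q$ be the nonempty sets among these, where $p,q\ge1$. A vertex $u$ lies in $N^+[A_i]$ exactly when $\varphi(u)\le1-i$. Hence
\begin{equation}\label{eq:surplus}
\sum_{j=1}^q|B_j|-\sum_{i=1}^p|N^+[A_i]|=\sum_u(\varphi(u)-1)>0 .
\end{equation}
Let $v$ lie in $a(v)$ of the sets $A_i$ and in $b(v)$ of the sets $N^-[B_j]$. Then $a(v)=\max\{0,1-e(v)\}$ and $b(v)\le\max\{0,e(v)-1\}$, so
\begin{equation}\label{eq:balance}
e(v)+a(v)-b(v)\ge1 .
\end{equation}

Take $k$ disjoint copies of $D$, where $k$ is large, and give their vertices weight 1. Add new vertices $X_j,Y_j,H_j$ for $j\le q$, then $C_1,\dots,C_5$, and $P_i,Q_i,R_i$ for $i\le p$. Add the arc $C_2\to C_4$ and, for all $i$ and $j$, the arcs
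\[
B_j\to X_j\to Y_j\to H_j\to C_1\to\dots\to C_5\to P_i\to Q_i\to R_i\to A_i .
\]
Here $B_j\to X_j$ and $R_i\to A_i$ stand for arcs from all vertices of $B_j$, and to all vertices of $A_i$, in all $k$ copies. The result is an oriented graph. Let $\theta=1/(4q)$ and $A_i'=N^+[A_i]\setminus A_i$. The table gives the weights and neighbourhoods of the new vertices.

\begin{center}
\begin{tabular}{c|l|l|l}
vertex & weight & in-neighbours & second out-neighbours\\ \hline
$X_j$ & $1+3\theta$ & copies of $B_j$ & $H_j$\\
$Y_j$ & $1+3\theta$ & $X_j$ & $C_1$\\
$H_j$ & $k|B_j|-1$ & $Y_j$ & $C_2$\\
$C_1$ & $1+2\theta$ & all $H_j$ & $C_3,C_4$\\
$C_2$ & $1+2\theta$ & $C_1$ & $C_5$\\
$C_3$ & $\sum_iw(P_i)$ & $C_2$ & $C_5$\\
$C_4$ & $1+\sum_iw(Q_i)$ & $C_2,C_3$ & all $P_i$\\
$C_5$ & $1+\theta$ & $C_4$ & all $Q_i$\\
$P_i$ & $k|A_i|+1$ & $C_5$ & $R_i$\\
$Q_i$ & $k|A_i'|+2q+1$ & $P_i$ & copies of $A_i$\\
$R_i$ & $1$ & $Q_i$ & copies of $A_i'$, some $X_j$
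\end{tabular}
\end{center}

In each row, the in-neighbours weigh strictly more than the second out-neighbours. For $C_1$ this follows from (\ref{eq:surplus}) when $k$ is large, and in the other rows it can be read off from the weights.

Finally, consider a copy of $v\in V(D)$. Its new in-neighbours have total weight $a(v)$. Its new second out-neighbours are $Y_j$ for each $j$ with $v\in B_j$, and $X_j$ for each $j$ with $v\in N^-[B_j]\setminus B_j$. They have total weight $(1+3\theta)b(v)$. By (\ref{eq:balance}), the in-neighbours outweigh the second out-neighbours by at least $1-3\theta q>0$. A blow-up of this weighted graph therefore has no Sullivan vertex.
\end{proof}

Every tournament attains equality in (\ref{eq:average}). Indeed, in a tournament $N^{++}(v)\subseteq N^-(v)$, with equality when $v$ reaches every vertex, and each set $N^-[u]$ contains such a vertex (see \cite{AGG}).

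More generally, if $d^{++}(v)\le d^-(v)$ for all $v$, then no term of (\ref{eq:average}) is positive. This gives the following consequence.

\begin{cor}\label{cor:dominate}
Suppose that Conjecture \ref{conj:sullivan} is true. If $d^{++}(v)\le d^-(v)$ for every vertex $v$ of an oriented graph, then every vertex is a Sullivan vertex or an out-neighbour of one.
\end{cor}

\section{Discussion}\label{sec:disc}

Theorem \ref{thm:main} leaves a polylogarithmic gap, and we have not tried to optimise the constant $10^7$. One logarithm is lost in Lemma \ref{lem:reduction}, where we can guarantee only a fraction $\gamma$ of earlier in-neighbours. The other is lost in Case 3 of Lemma \ref{lem:received}, where one guard may cover clusters of many different sizes. The natural next question is whether there is an absolute constant $c>0$ such that every oriented graph has a vertex with $d^{++}(v)\ge c\,d^-(v)$.

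Theorem \ref{thm:average} also widens the search for a counterexample. It suffices to find one graph that violates (\ref{eq:average}) or the conclusion of Corollary \ref{cor:dominate}, and such a graph may have many Sullivan vertices. Our results do not decide the exact conjecture for oriented split graphs, a case raised in \cite{AGG}.

\end{document}
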